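\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Flips and the quantum spectrum of Mori contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
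We study whether a Mori contraction of a smooth projective variety must be visible in quantum cohomology. We prove that it produces a nonzero eigenvalue of quantum multiplication by $c_1$ as soon as one nontrivial fibre is smooth with nef conormal bundle, or has a neighbourhood modelled on a variety with a contracting $\C^\times$-action. Flipping contractions are included, and nothing is assumed about the flipped variety. For these contractions this extends Ruan's theorem on extremal rays of threefolds to every dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety. By Mori's cone theorem, every $K_X$-negative extremal ray is spanned by a rational curve. Ruan~\cite{Ruan} discovered that on a threefold these curves are symplectic objects: each such ray contains a class with a nonzero genus zero Gromov--Witten invariant. Together with the theorem of Koll\'ar and Ruan on uniruled varieties, this was the starting point of symplectic birational geometry; see the survey~\cite{LR}. In higher dimensions the curves in an extremal ray can be badly obstructed, and it is not clear that their virtual number is nonzero.

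The question has a natural spectral form. A \emph{Mori contraction} is a surjective morphism $\pi\colon X\to Z$ with connected fibres onto a normal projective variety, such that $-K_X$ is $\pi$-ample and $\pi$ is not an isomorphism. Let $A_\pi$ be the operator of small quantum multiplication by $c_1(X)$ in which only curves contracted by $\pi$ are counted (Section~\ref{ss:rel}). Cup product with $c_1(X)$ is nilpotent. So a nonzero eigenvalue of $A_\pi$ forces a nonzero Gromov--Witten invariant in a contracted class. We formulate the expected extension of Ruan's theorem as follows.

\begin{conjecture}\label{conj}
For every Mori contraction $\pi$ of a smooth projective variety, $A_\pi$ has a nonzero eigenvalue.
\end{conjecture}

We prove this under a hypothesis on a single fibre. A \emph{conical variety} is a smooth variety that is projective over an affine cone and carries a lift of the contracting $\C^\times$-action. Its \emph{core} is the fibre over the vertex, and it is \emph{monotone} if its anticanonical bundle is ample (Definition~\ref{def:conical}).

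\begin{theorem}[Theorem~\ref{thm:global}]\label{thm:intro}
Let $\pi\colon X\to Z$ be a Mori contraction of a smooth projective variety. Suppose that some positive-dimensional fibre $\Sigma=\pi^{-1}(o)_{\mathrm{red}}$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\Sigma$ is smooth and its conormal bundle is nef.
\item[(b)] \'Etale locally at $o\in Z$, the morphism $\pi$ is isomorphic to the affinization morphism of a monotone conical variety, with $\Sigma$ corresponding to the core.
\end{enumerate}
Then $A_\pi$ has a nonzero eigenvalue. In particular, some curve class contracted by $\pi$ has a nonzero genus zero Gromov--Witten invariant.
\end{theorem}

Condition (a) holds whenever the scheme-theoretic fibre is smooth, since its conormal bundle is then globally generated. In (b) the fibre may be singular and reducible. We do not prove Conjecture~\ref{conj} in full: it remains open for contractions that have no such fibre, even after a local deformation (Remark~\ref{rem:deform}). The theorem is deduced from a local statement which needs no hypothesis on the core.

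\begin{theorem}[Theorem~\ref{thm:local}]\label{thm:intro2}
Let $Y$ be a monotone conical variety. Quantum multiplication by $c_1(Y)$ on the non-equivariant cohomology of $Y$ is nilpotent only if the core of $Y$ is a point.
\end{theorem}

Earlier results on the quantum spectrum of birational contractions rest on a description of both sides of the modification. This is so for smooth blow-ups~\cite{IritaniBl}, for standard flips~\cite{LLW,SS} and for simple variations of GIT quotients~\cite{GYY}, where one obtains decomposition theorems that are much more precise than Theorem~\ref{thm:intro}. For monotone toric negative line bundles, the conclusion of Theorem~\ref{thm:intro2} is due to Ritter~\cite{Ritter}. The main new case here is that of small contractions. Their flips are in general singular, and the invariants involve Euler classes of non-split obstruction bundles, which have no evident sign.

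We do not evaluate these Euler classes. We deform $A_\pi$ by an equivariant parameter $\lambda$ and show that the Newton polygon of its characteristic polynomial allows no eigenvalue of order $\lambda^\nu$ with $0<\nu<1$. Consequently, if the operator is nilpotent at $\lambda=0$, then its spectrum is classical for all $\lambda$. Growth estimates exclude this. The gap in the Newton polygon comes from the shift operators of~\cite{Seidel,BMO,MO}, which we use in the form given by Iritani~\cite{Iritani}. McDuff~\cite{McDuff} used Seidel's operator to produce nonzero invariants on closed manifolds. Reading off the large eigenvalues from a Newton polygon, as in Corollary~\ref{cor:nef}, was done for surfaces by Gyenge and Szab\'o~\cite{GS}.

Section~\ref{sec:back} fixes notation and recalls the shift operator, whose determinant is computed in Section~\ref{sec:S}. Section~\ref{sec:newton} treats the Newton polygon. In Section~\ref{sec:local} we prove Theorem~\ref{thm:intro2}, in two cases according to whether the fixed locus is connected. Section~\ref{sec:global} returns to projective varieties. The Appendix proves a lower bound for twisted descendant invariants.

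\section{Notation and background}\label{sec:back}

We write $H(Y)$ for the even cohomology of $Y$ with complex coefficients. The \emph{degree} of a class is half of its cohomological degree.

\subsection{The relative quantum product}\label{ss:rel}

Let $\pi\colon Y\to Z$ be a projective morphism from a smooth quasi-projective variety, with $-K_Y$ relatively ample. Let $\Mb_n(Y,d)$ be the stack of $n$-pointed genus zero stable maps of anticanonical degree $d$ that are contracted by $\pi$. Its evaluation maps are proper. Using Poincar\'e duality with Borel--Moore homology, put
\begin{equation}\label{eq:A}
A_\pi\alpha=c_1(Y)\,\alpha+\sum_{d\geq1}d\,q^d\,\ev_{2*}\bigl(\ev_1^*\alpha\cap[\Mb_2(Y,d)]^{\vir}\bigr),\qquad \alpha\in H(Y).
\end{equation}
If $q$ has degree $1$, then $A_\pi$ is homogeneous of degree $1$. It is therefore polynomial in $q$, and it is nilpotent if and only if it is so at $q=1$. Since $A_\pi$ is multiplication by an element of a ring with unit, $A_\pi^k=0$ is equivalent to $A_\pi^k(1)=0$.

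\subsection{Conical varieties}

\begin{definition}\label{def:conical}
A smooth connected variety $Y$ with an action of $T=\C^\times$ is \emph{conical} if $Y\to Z_Y=\Spec H^0(Y,\cO_Y)$ is a projective morphism of varieties and there is a point $0\in Z_Y$ such that $\lim_{s\to0}s\cdot y=0$ for all $y\in Z_Y$. The \emph{core} $\Sigma$ is the reduced fibre over $0$. We call $Y$ \emph{monotone} if $-K_Y$ is ample, and then write $A_Y$ for the operator~\eqref{eq:A} of $Y\to Z_Y$.
\end{definition}

Until the end of Section~\ref{sec:local}, $Y$ is monotone and conical. Let $F_0,F_1,\dots$ be the components of $Y^T\subset\Sigma$, where $F_0$ is the unique one whose normal weights are all positive. Let $r_i=\dim H(F_i)$. Let $n_i$ be the number of negative normal weights along $F_i$ and $m_i$ the sum of all normal weights, both counted with multiplicity. We use the following standard facts; see~\cite[Section~1]{HRV} and~\cite[Sections~2.1 and~3.2]{Iritani}.
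\begin{enumerate}
\item The restriction $H(Y)\to H(\Sigma)$ is an isomorphism.
\item As a graded vector space, $H(Y)$ is the sum of the $H(F_i)$ with degrees raised by $n_i$.
\item $H_T(Y)$ is a free module over $H_T(\mathrm{pt})=\C[\lambda]$ with $H_T(Y)/\lambda=H(Y)$. The restriction $\iota^*\colon H_T(Y)\to H(Y^T)[\lambda]$ becomes an isomorphism after inverting $\lambda$.
\item The integers $a_i=m_0-m_i$ are positive for $i\neq0$. This uses the ampleness of $-K_Y$.
\end{enumerate}

Fix a homogeneous basis of $H_T(Y)$ over $\C[\lambda]$, with $r$ elements, and let $G$ be the diagonal matrix of their degrees. We write operators as matrices in this basis. We also use a variable $z$ of degree $1$. An operator $B$ is homogeneous of degree $e$ when
\begin{equation}\label{eq:hom}
B(s\lambda,sz,sq)=s^{e}\,s^{-G}B(\lambda,z,q)\,s^{G}.
\end{equation}

Let $A=A(\lambda,q)=\sum_{d\ge 0}A_d(\lambda)q^d$ be the matrix of equivariant quantum multiplication by $c_1^T(Y)-m_0\lambda$. It is polynomial and homogeneous of degree $1$, and $A(0,q)=A_Y$. The classical part $A_0$ acts on $H(F_i)$ as $-a_i\lambda$ plus a nilpotent operator independent of $\lambda$.

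\subsection{The fundamental solution and the shift operator}

The fundamental solution $M=1+\sum_{d\geq1}M_d(\lambda,z)q^d$ is defined by
\[
(M\alpha,\gamma)=(\alpha,\gamma)+\sum_{d\geq1}q^d\int_{[\Mb_2(Y,d)]^{\vir}}\frac{\ev_1^*\alpha\;\ev_2^*\gamma}{z-\psi_2},
\]
with pairing and integrals taken by localization. It is homogeneous of degree $0$. The quantum differential equation~\cite[Section~2.4]{Iritani} and the divisor equation give
\begin{equation}\label{eq:qde}
zq\partial_qM=MA-A_0M,\qquad\text{that is,}\qquad (dz+\ad A_0)M_d=\sum_{j\geq1}M_{d-j}A_j .
\end{equation}
Thus $M_d$ is a rational function whose poles lie on lines $d'z=(a_i-a_j)\lambda$ with $1\leq d'\leq d$. A formal power series solution of a linear system with a simple pole converges. Hence $M$ is entire in $q$ whenever $z\neq0$ and $(\lambda,z)$ is on none of these lines. The matrix $\Phi=q^{A_0/z}M$ satisfies
\begin{equation}\label{eq:Phi}
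zq\partial_q\Phi=\Phi A .
\end{equation}

Let $\rho+w\lambda$ run over the equivariant Chern roots of the normal bundle of $F_i$, and put
\[
\Delta_i=q^{a_i}\,\frac{\prod_{w>0}\prod_{c=0}^{w-1}(\rho+w\lambda-cz)}{\prod_{w<0}\prod_{c=1}^{-w}(\rho+w\lambda+cz)},
\qquad
D(\lambda)=\iota^*(\lambda)^{-1}\circ\Bigl(\bigoplus_i\Delta_i\Bigr)\circ\iota^*(\lambda-z).
\]
Here and below we sometimes suppress the arguments $z$ and $q$.

\begin{theorem}[{\cite[Section~3.3]{Iritani}}]\label{thm:shift}
There is a matrix $S(\lambda,z,q)$ with entries in $\C[\lambda,z][[q]]$ such that
\begin{equation}\label{eq:shift}
M(\lambda)\,S(\lambda)=D(\lambda)\,M(\lambda-z).
\end{equation}
\end{theorem}

This is the intertwining theorem of~\cite{Iritani} for the contracting cocharacter, at $\tau=0$ and with $Q^\beta=q^{c_1(Y)\cdot\beta}$. The shift operator is $S\circ e^{-z\partial_\lambda}$. It is defined without localization, which is why $S$ has no denominators. The section class attached to $F_i$ has vertical Chern number $-m_i$, and this accounts for the factor $q^{a_i}$.

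\section{The operator $S$}\label{sec:S}

\begin{lemma}\label{lem:S}
The matrix $S$ is polynomial in $\lambda,z,q$ and homogeneous of degree $m_0$. It satisfies
\begin{equation}\label{eq:comm}
zq\partial_qS+A(\lambda)S=S\,A(\lambda-z).
\end{equation}
\end{lemma}

\begin{proof}
Each $\Delta_i$ has degree $a_i+m_i=m_0$, so $S$ has degree $m_0$. Its coefficients are polynomials in $\lambda,z$, and $q$ has positive degree, so only finitely many powers of $q$ occur. On each $H(F_i)$ one checks that $zq\partial_qD+A_0(\lambda)D=DA_0(\lambda-z)$. Now differentiate $S=M(\lambda)^{-1}DM(\lambda-z)$ and use~\eqref{eq:qde}.
\end{proof}

\begin{lemma}\label{lem:det}
There are $c\in\C^\times$, integers $a,b\geq0$ and rational numbers $0\leq\theta_l<1$ such that
\[
\det S=c\,q^{a}\prod_{l=1}^{b}(\lambda-\theta_lz).
\]
\end{lemma}

\begin{proof}
By homogeneity, $\tr A-\tr A_0=\kappa q$ for a constant $\kappa$. So $\det M=e^{\kappa q/z}$ by~\eqref{eq:qde}. This does not depend on $\lambda$, and therefore $\det S=\det D$.

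Comparing degrees by means of fact~(2), we see that $\det\iota^*(\lambda)$ is a nonzero multiple of $\lambda^{\sum r_in_i}$. Hence $\det D$ is a nonzero multiple of a power of $q$ times a product of factors $(\lambda-\theta z)^{\pm1}$ with $0\leq\theta\leq1$. The factor $\lambda-z$ has exponent $\sum r_in_i$ in $\det\iota^*(\lambda-z)$ and exponent $-r_in_i$ in $\det\Delta_i$, so it cancels. No negative exponents remain, because $\det S$ is a polynomial.
\end{proof}

\section{The Newton polygon of the equivariant product}\label{sec:newton}

Let $\mathbb K$ be an algebraic closure of $\C(\lambda,q)$. The derivations $\partial_\lambda$ and $\partial_q$ extend uniquely to $\mathbb K$. We embed $\mathbb K$ in the field of Puiseux series in $\lambda$ over $\overline{\C(q)}$, with valuation $v$. The valuations of the eigenvalues of $A$ are, up to sign, the slopes of the Newton polygon of $\det(x-A)$.

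\begin{theorem}\label{thm:newton}
No eigenvalue $p\in\mathbb K$ of $A$ satisfies $0<v(p)<1$.
\end{theorem}

\begin{proof}
Write $S=S_0+zS_1+\cdots$. By Lemma~\ref{lem:det}, $S_0$ is invertible over $\mathbb K$. The terms of order $0$ and $1$ in~\eqref{eq:comm} are
\begin{equation}\label{eq:first}
[A,S_0]=0,\qquad q\partial_qS_0+[A,S_1]=-S_0\,\partial_\lambda A .
\end{equation}
Let $\Pi$ be the spectral projector of $A$ for $p$, and $\mu$ its rank. Let
\[
\sigma=\det(\Pi S_0+1-\Pi)\in\mathbb K^\times
\]
be the determinant of $S_0$ on the image of $\Pi$.

For any derivation $\partial$, differentiating $\Pi^2=\Pi$ shows that $\partial\Pi$ is off-diagonal with respect to $\Pi$. So $\tr(B\,\partial\Pi)=0$ whenever $B$ commutes with $\Pi$. It follows that
\[
\tr(\Pi\,\partial A)=\partial\tr(\Pi A)=\mu\,\partial p,\qquad
\tr(\Pi S_0^{-1}\partial S_0)=\partial\sigma/\sigma .
\]
Multiply the second equation of~\eqref{eq:first} by $\Pi S_0^{-1}$ and take the trace. The commutator contributes nothing, since $\Pi S_0^{-1}$ commutes with $A$. We obtain
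\begin{equation}\label{eq:lagr}
q\partial_q\sigma/\sigma=-\mu\,\partial_\lambda p .
\end{equation}

By~\eqref{eq:hom}, $(\lambda\partial_\lambda+q\partial_q)S_0=m_0S_0+[S_0,G]$. The same trace formula gives $(\lambda\partial_\lambda+q\partial_q)\sigma=\mu m_0\sigma$. Therefore
\[
\mu\,\partial_\lambda p=\lambda\partial_\lambda\sigma/\sigma-\mu m_0 .
\]
For any nonzero Puiseux series $\sigma$, the right side has nonnegative valuation. If $0<v(p)<1$, the left side has valuation $v(p)-1<0$, which is impossible.
\end{proof}

Equation~\eqref{eq:lagr} is a form of the Lagrangian property of Seidel elements described by Teleman~\cite{Teleman}. What we gain from monotonicity is that $\sigma$ is algebraic, so that it has a Puiseux expansion at $\lambda=0$.

\begin{corollary}\label{cor:const}
If $A_Y$ is nilpotent, then $\det(x-A(\lambda,q))=\prod_i(x+a_i\lambda)^{r_i}$.
\end{corollary}

\begin{proof}
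The characteristic polynomial reduces to $x^r$ modulo $\lambda$. So every eigenvalue has positive valuation, and hence valuation at least $1$. The coefficient of $x^{r-j}$ is then divisible by $\lambda^j$. It is a homogeneous polynomial of degree $j$ in $\lambda,q$, so it does not depend on $q$. Now set $q=0$.
\end{proof}

\begin{example}
For the total space of $\cO(-1)^{\oplus2}$ over $\PP^2$, the operator $A$ is multiplication by $h$ subject to $h^3=q(\lambda-h)^2$. Its eigenvalues have valuations $0,1,1$. Monotonicity cannot be dropped: for $T^*\PP^1$ the equivariant spectrum depends on the Novikov variable, although all quantum corrections vanish at $\lambda=0$~\cite{BMO}.
\end{example}

\section{The spectrum of a conical variety}\label{sec:local}

\begin{theorem}\label{thm:local}
If $Y$ is a monotone conical variety whose core has positive dimension, then $A_Y$ is not nilpotent.
\end{theorem}

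We argue by contradiction. By Corollary~\ref{cor:const}, we may assume throughout this section that
\begin{equation}\label{eq:assume}
\text{for all $\lambda,q\in\C$, the eigenvalues of $A(\lambda,q)$ are the numbers $-a_i\lambda$.}
\end{equation}
This assumption enters through the following elementary estimate.

\begin{lemma}\label{lem:growth}
Let $\mathcal K$ be a compact set of $r\times r$ matrices whose eigenvalues have real part zero, and let $L,\varepsilon>0$. There is a constant $C$ with the following property. Let $k>0$, let $B\colon[u_0,u_1]\to\mathcal K$ be $L$-Lipschitz with $u_1-u_0\leq1$, and let $\Theta$ be continuous. Then each matrix solution of $U'=U(kB+\Theta)$ satisfies
\[
\|U(u_1)\|\leq C\exp\Bigl(\varepsilon k+C\int_{u_0}^{u_1}\|\Theta\|\Bigr)\|U(u_0)\| .
\]
\end{lemma}

\begin{proof}
By rescaling a Jordan basis, each element of $\mathcal K$ can be conjugated to within $\varepsilon/2$ of a skew-Hermitian matrix. So $\mathcal K$ has a finite open cover on each member of which one fixed conjugation achieves distance less than $\varepsilon$. Cut $[u_0,u_1]$ into intervals on each of which $B$ stays in one member of the cover. Their number can be bounded in terms of $L$ and the cover. Apply Gronwall's inequality on each interval after conjugating.
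\end{proof}

\subsection{Case 1: $Y^T$ is disconnected}

We construct a flat endomorphism by repeated shifts and estimate it in two ways.

Let $P_0(\lambda)$ be the projector of $H_T(Y)[\lambda^{-1}]$ onto the summand of $F_0$. It is multiplication by an idempotent of degree $0$ different from $0$ and $1$. As $Y$ is connected, this idempotent does not lie in $H_T(Y)$. So $P_0$ has a pole of some order $\nu\geq1$ at $\lambda=0$, and no other pole. Put $R=(\lambda^\nu P_0)|_{\lambda=0}\neq0$ and
\[
P=M^{-1}P_0M .
\]
The projector $P_0$ commutes with $A_0$, and $P_0(\lambda)D=DP_0(\lambda-z)$. So~\eqref{eq:qde} and~\eqref{eq:shift} give
\begin{equation}\label{eq:P}
zq\partial_qP+[A,P]=0,\qquad P(\lambda)=S(\lambda)P(\lambda-z)S(\lambda)^{-1}.
\end{equation}

Let $k$ be a large integer and set $z=1/k$. For $0\leq j\leq k$ define, coefficientwise in $q$,
\[
R_j(q)=\lim_{\lambda\to jz}(\lambda-jz)^\nu P(\lambda,z,q).
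\]
Since $M$ is regular at $\lambda=0$, we have $R_0=M(0)^{-1}RM(0)$. By Lemma~\ref{lem:det}, $S^{-1}$ is a Laurent polynomial in $q$ which is regular at $\lambda=jz$ for $j\geq1$. By induction all the limits exist, and
\begin{equation}\label{eq:Rj}
R_j=S(jz)R_{j-1}S(jz)^{-1}.
\end{equation}
Each $R_j$ is a power series solution of $zq\partial_qR_j+[A(jz,q),R_j]=0$, and so it is entire in $q$.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that $\|R_k(1)\|\geq c^k$ for all large $k$.
\end{lemma}

\begin{proof}
Below, $C$ denotes various constants independent of $j$ and $k$. Put $\widetilde R(q)=q^GR_0(q)q^{-G}$. By~\eqref{eq:hom},
\[
\partial_q\widetilde R=\bigl[\,G/q-kA(0,1),\ \widetilde R\,\bigr],\qquad
\widetilde R(1/k)=k^{-\nu}M(0,1,1)^{-1}R\,M(0,1,1).
\]
Gronwall's inequality on $[1/k,1]$ gives $\|R_0(1)\|\geq C^{-k}$.

At $q=1$ and for $1\leq j\leq k$ we have $\|S(jz)\|\leq C$, since $S$ is a polynomial. Lemma~\ref{lem:det} gives $|\det S(jz)|\geq C^{-1}(j/k)^b$, so $\|S(jz)^{-1}\|\leq C(k/j)^b$. By~\eqref{eq:Rj},
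\[
\|R_0(1)\|\leq C^k(k^k/k!)^b\,\|R_k(1)\|\leq (Ce^b)^k\,\|R_k(1)\| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
For every $\varrho\geq2$ we have $\|R_k(1)\|\leq e^{o(k)}\varrho^{-k}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We first show that $R_k$ is divisible by $q^k$. Its constant term vanishes, because $P_0$ is regular at $\lambda=kz=1$. If $q^d$ is the lowest power that occurs, the differential equation shows that $-d/k$ is an eigenvalue of $\ad A_0(1)$. These eigenvalues are integers, so $d\geq k$.

Put $\delta=1/(2\max a_i)$ and $\lambda=1+\zeta/k$. In the disc $|\zeta|\leq\delta$, the coefficients of $M$, and hence those of $P$, have no pole other than $\zeta=0$. Take $|\zeta|=\delta$ and $|q|=\varrho$, and consider the monodromy of~\eqref{eq:Phi},
\[
U=\Phi(q)^{-1}\Phi(e^{2\pi\mathrm i}q)=M^{-1}e^{2\pi\mathrm i kA_0}M .
\]
It is the value at $u=1$ of the solution of
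\[
U'(u)=U(u)\cdot2\pi\mathrm i k\,A(1+\zeta/k,\,e^{2\pi\mathrm i u}q),\qquad U(0)=1 .
\]
The coefficient matrix equals $k\cdot2\pi\mathrm i A(1,e^{2\pi\mathrm i u}q)$ plus a term bounded independently of $k$. By~\eqref{eq:assume}, Lemma~\ref{lem:growth} applies. It gives $\|U\|\leq e^{o(k)}$, uniformly in $\zeta$ and $q$.

The characteristic polynomial of $U$ is
\[
(x-1)^{r_0}\cdot\prod_{i\neq0}\bigl(x-e^{-2\pi\mathrm i a_i\zeta}\bigr)^{r_i}.
\]
The two factors are coprime, and $P$ is the spectral projector of $U$ for the eigenvalue $1$. So $P$ is a polynomial in $U$ of degree less than $r$, with coefficients that are continuous in $\zeta$ and independent of $k$ and $q$. Hence $\|P\|\leq e^{o(k)}$.

Cauchy's inequality in $q$ and the maximum principle in $\zeta$ now bound the coefficient of $q^d$ in $R_k$ by $e^{o(k)}\varrho^{-d}$, uniformly in $d$. It remains to sum over $d\geq k$.
\end{proof}

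For $\varrho>1/c$ the two lemmas contradict each other. This proves Theorem~\ref{thm:local} in Case~1.

\subsection{Case 2: $Y^T$ is connected}

The two ends of a nontrivial orbit in $\Sigma$ would carry different weights of the ample bundle $-K_Y$, so they would lie in different fixed components. Hence $\Sigma=Y^T$, and $\Sigma$ is smooth. By~\cite{HM}, the connected fibres of a projective morphism from a smooth variety with relatively ample anticanonical class are rationally chain connected. As $\dim\Sigma>0$, it follows that $\Sigma$ is uniruled.

Set $\lambda=1$ and $t=1/z$. For $x\in\Sigma$, restrict the image of the unit class under $M$ to $x$, and write
\begin{equation}\label{eq:g}
(M\mathbf 1)|_x=1+\sum_{d\geq1}\sum_{k}g_{d,k}\,q^dt^k .
\end{equation}
The operator $A_0$ is now nilpotent, so by~\eqref{eq:qde} each inner sum is finite.

\begin{lemma}\label{lem:upper2}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that $|g_{d,k}|\leq C_\varepsilon(\varepsilon/k)^k$ for all $d,k\geq1$.
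\end{lemma}

\begin{proof}
By Cauchy's inequality in $q$ and in $t$, it suffices to show that $\|M\|\leq e^{o(|t|)}$ as $|t|\to\infty$, uniformly on $|q|=1$.

Since $\ad A_0$ is nilpotent, the recursion~\eqref{eq:qde} gives $\|M_d\|\leq|t|^{Cd}$ for $|t|\geq2$, with $C$ independent of $d$. So $M$ is bounded on $|q|\leq|t|^{-C-1}$.

After a constant change of basis, $A_0$ is strictly upper triangular. Put $W=\operatorname{diag}(r,r-1,\dots,1)$ and $q=s^r$. Then
\[
B(s)=r\,s^{-1}s^{W}A(1,s^r)\,s^{-W}
\]
is a polynomial in $s$. By~\eqref{eq:assume} it is nilpotent for every $s$. By~\eqref{eq:Phi}, the matrix $\Psi=\Phi s^{-W}$ satisfies
\[
\partial_s\Psi=\Psi\,\bigl(tB(s)-W/s\bigr).
\]
Integrate along a ray from $|s|^r=|t|^{-C-1}$ to $|s|=1$. At the starting point $\Psi$ is bounded by a power of $|t|$, because $q^{\pm tA_0}$ is a polynomial in $t\log q$. The integral of $\|W/s\|$ is $O(\log|t|)$. Apply Lemma~\ref{lem:growth} with $k=|t|$ to the compact set of nilpotent matrices $\{\xi B(s):|\xi|=1,\ |s|\leq1\}$. It bounds $\Psi$, and hence $M=q^{-tA_0}\Psi s^W$, by $e^{o(|t|)}$ on $|s|=1$.
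\end{proof}

On the other hand, Proposition~\ref{prop:pos} provides a constant $c>0$ and pairs $(d,k)$ with $k$ arbitrarily large for which $g_{d,k}\geq(c/k)^k$. This contradicts Lemma~\ref{lem:upper2} and completes the proof of Theorem~\ref{thm:local}.\qed

\section{The spectrum of a Mori contraction}\label{sec:global}

\begin{theorem}\label{thm:global}
Let $\pi$ and $\Sigma$ be as in Theorem~\ref{thm:intro}. Then $A_\pi^k(1)|_\Sigma\neq0$ for every $k$. In particular, $A_\pi$ is not nilpotent.
\end{theorem}

\begin{proof}
In each case we find a monotone conical variety $Y$ with core $\Sigma$ such that
\begin{equation}\label{eq:compare}
A_\pi^k(1)|_\Sigma=A_Y^k(1)|_\Sigma\qquad\text{for all }k .
\end{equation}
As $H(Y)\cong H(\Sigma)$, the result then follows from Theorem~\ref{thm:local}.

In case (b), there is a common \'etale neighbourhood $Z'$ of $o\in Z$ and $0\in Z_Y$ over which $X$ and $Y$ have the same base change $X'$. The stacks of contracted stable maps, their evaluation maps and their virtual classes are compatible with this base change. So the pullbacks from $X$ and from $Y$ to $X'$ intertwine the operators~\eqref{eq:A}. This gives~\eqref{eq:compare}.

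In case (a), let $N$ be the normal bundle of $i\colon\Sigma\to X$ and put $E=N^\vee$. Let $Y$ be the total space of $N$ with the scaling action. We may assume $N\neq0$, since otherwise $Y=X$. The bundle $-K_Y$ is the pullback of $-K_X|_\Sigma$ under an affine morphism, so it is ample. On the projective bundle of quotients $\PP(E)$, the tautological class $\xi$ is nef and relatively ample. Hence
\[
-K_{\PP(E)}=(\operatorname{rk}E)\,\xi-K_X|_\Sigma
\]
is ample, and $\xi$ is semiample by the base point free theorem. Thus finitely many homogeneous functions of positive degree on $Y$ have the zero section as their common zero set. They define a finite morphism $Y\to\Sigma\times\C^m$. So $Y$ is conical with core $\Sigma$.

We claim that
\[
\Mb_2(X,d)\times_{\ev_2,X}\Sigma=\Mb_{0,2}(\Sigma,d),
\]
where on the right $d$ is the degree with respect to $-K_X$. The two stacks have the same points, because $\Sigma$ is a whole fibre. Let $f\colon C\to\Sigma$ be such a point, with second marking $x_2$. Since $f^*E$ is nef on each component of the tree $C$, we have $H^0(C,f^*N(-x_2))=0$. Consider a deformation of $f$ in $X$ over an Artinian ring which keeps $x_2$ in $\Sigma$. Suppose that it factors through $\Sigma$ modulo an ideal of length one. The equations of $\Sigma$ then pull back to a section of $f^*N$ vanishing at $x_2$, which must be zero. The claim follows by induction on the length.

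The refined pullback $i^![\Mb_2(X,d)]^{\vir}$ is therefore a virtual class on $\Mb_{0,2}(\Sigma,d)$. Relative to the stack of prestable curves, its virtual tangent bundle has $K$-class
\[
R\Gamma(C,f^*T_\Sigma)+R\Gamma(C,f^*N)-\ev_2^*N .
\]
The stack embeds in a smooth stack of stable maps to a projective space. By Siebert's formula~\cite{Siebert}, the virtual class depends only on the stack and on this $K$-class. So it depends only on $(\Sigma,N)$, and the same class is obtained from $Y$. By base change in~\eqref{eq:A}, restriction to $\Sigma$ intertwines both $A_\pi$ and $A_Y$ with one operator on $H(\Sigma)$. This gives~\eqref{eq:compare}.
\end{proof}

\begin{example}
Let $E$ be any ample bundle of rank at least $2$ on a projective manifold $\Sigma$ of positive dimension, with $-K_\Sigma-\det E$ ample. For instance, take the Grassmannian $\operatorname{Gr}(2,m)$ with $m\geq4$, and let $E$ be the dual tautological bundle twisted by $\cO(1)$. The section of $\PP(\cO\oplus E)$ with conormal bundle $E$ is the exceptional locus of a flipping contraction, to which Theorem~\ref{thm:global} applies.
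\end{example}

\begin{remark}\label{rem:deform}
The proof is local over $Z$, so it applies to any morphism as in Section~\ref{ss:rel}. The condition $A_\pi^k(1)|_\Sigma=0$ is open on the base, by proper base change. The operator~\eqref{eq:A} is also compatible with restriction to a member of a smooth family of such morphisms. Hence the conclusion holds as well for a fibre which, in a local deformation of $\pi$, is a limit of fibres of type (a) or (b).
\end{remark}

We finish by translating the theorem to the full quantum product. Assume that $K_X$ is not nef, and let $\omega$ be an ample class. Put
\[
\tau=\max\{t:\omega+tK_X\text{ is nef}\}.
\]
Let $\pi$ be the Mori contraction of the curves on which $\omega+\tau K_X$ vanishes. Consider $c_1(X)\,*$ over the Novikov field, with a class $\beta$ weighted by $Q^{\omega\cdot\beta}$.

\begin{corollary}\label{cor:nef}
If $\pi$ has a positive-dimensional fibre of type \textup{(a)} or \textup{(b)}, then the least $Q$-adic valuation of an eigenvalue of $c_1(X)\,*$ is exactly $\tau$.
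\end{corollary}

\begin{proof}
Let $G$ be the degree operator on $H(X)$. In the matrix $Q^{-\tau}Q^{\tau G}(c_1(X)\,*)\,Q^{-\tau G}$, a class $\beta$ has weight $Q^{(\omega+\tau K_X)\cdot\beta}$. So the entries lie in the valuation ring, and the matrix reduces to $A_\pi|_{q=1}$. All its eigenvalues therefore have nonnegative valuation. By Theorem~\ref{thm:global}, at least one of them has valuation zero.
\end{proof}

\appendix

\section{A lower bound for twisted point descendants}

Let $Y$ be a monotone conical variety whose core $\Sigma=Y^T$ is uniruled. Let $N=\bigoplus_{w>0}N_w$ be the weight decomposition of its normal bundle, and put $h=-K_Y|_\Sigma$. We do not assume~\eqref{eq:assume} here.

\begin{proposition}\label{prop:pos}
There are a constant $c>0$ and pairs $(d,k)$, with $k$ arbitrarily large, such that the coefficients in~\eqref{eq:g} satisfy $g_{d,k}\geq(c/k)^k$.
\end{proposition}

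The use of free curves through a general point goes back to Koll\'ar and Ruan, and the map to a space of polynomials is Givental's~\cite{Givental}. Positivity of untwisted point descendants in free classes on Fano manifolds appears in~\cite{Wu}. We choose $(d,k)$ extremally, so that the Chern classes coming from $N$ do not contribute.

\subsection{Graph spaces}

Fix $m$ with $mh$ very ample, and embed $\Sigma\subset\PP^l$ so that a given point $x$ is $[1:0:\dots:0]$. Let $\beta$ be a curve class on $\Sigma$ with $h\cdot\beta=d>0$, and put $e=md$. Let $\Gamma_\beta$ be the stack of genus zero stable maps to $\Sigma\times\PP^1$ of class $(\beta,1)$ that have no bubble over $\infty$ and take the value $x$ there. Such a map consists of a morphism $f_0\colon\PP^1\to\Sigma$ with $f_0(\infty)=x$, together with trees attached at points $b_i\in\C$. The stack has a virtual class of dimension $c_1(\Sigma)\cdot\beta$, equivariant for the rotation of $\PP^1$.

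Let $V$ be the affine space of tuples of polynomials $(p_0,\dots,p_l)$ with $p_0$ monic of degree $e$ and $\deg p_j<e$ for $j>0$. Givental's morphism restricts to a proper equivariant morphism
\[
\varphi\colon\Gamma_\beta\to V .
\]
It multiplies the tuple representing $f_0$ by $\prod_i(y-b_i)^{e_i}$, where $y$ is the coordinate on $\C$ and $e_i$ is the degree of the tree at $b_i$. The rotation weights on $V$ belong to $\{z,2z,\dots,ez\}$.

For an equivariant class on $V$, let $\operatorname{vol}$ be its restriction to the fixed point divided by the Euler class of $V$. An invariant subvariety $V'$ of dimension $k$ degenerates equivariantly to a nonzero effective sum of coordinate subspaces. Hence
\begin{equation}\label{eq:vol}
z^k\operatorname{vol}[V']\geq (md)^{-k}.
\end{equation}

On $\Gamma_\beta$, expand the inverse $T$-equivariant Euler class of $R\Gamma(C,f^*N(-\infty))$ at $\lambda=1$ as $\sum_{j\geq0}\eta_j$, where $\eta_j$ is a rotation-equivariant class of degree $j$. We have
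\begin{equation}\label{eq:eta}
\eta_0=\prod_ww^{-c_1(N_w)\cdot\beta}\geq C_0^{-d}
\end{equation}
for a constant $C_0\geq1$, since $h$ is ample.

The rotation-fixed locus of $\Gamma_\beta$ is $\ev^{-1}(x)\subset\Mb_{0,1}(\Sigma,\beta)$, with normal Euler class $z(z-\psi)$. On it, $\sum\eta_j$ restricts to $e_T(N_x)/e_T(R\Gamma(f^*N))$. Apply the string equation and virtual localization~\cite{GP}, once for $T$ and once for the rotation. This gives
\begin{equation}\label{eq:gvol}
g_{d,k}\,z^{-k}=\sum_{h\cdot\beta=d}\operatorname{vol}\ \varphi_*\bigl(\eta_{\,c_1(\Sigma)\cdot\beta-k}\cap[\Gamma_\beta]^{\vir}\bigr),
\end{equation}
where $\eta_j=0$ for $j<0$. Each class on the right comes from an equivariant cycle class of dimension $k$ on $\varphi(\Gamma_\beta)$. The left side does not depend on $x$.

\subsection{Proof of Proposition~\ref{prop:pos}}

Let $k(d)$ be the largest value of $c_1(\Sigma)\cdot\beta$ among classes of nonconstant free maps $\PP^1\to\Sigma$ with $h\cdot\beta\leq d$. Put $k(d)=0$ if there are none. Free maps exist, since $\Sigma$ is uniruled; let $d_0$ be their least $h$-degree. Multiple covers show that $k(d)\geq d/d_0$ for $d\geq d_0$. So there are infinitely many $d$ with $k(d)>k(d-1)$. Fix one, and put $k=k(d)$.

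There is a dense open set $\Omega\subset\Sigma$ such that every rational curve of $h$-degree at most $d$ meeting $\Omega$ is free~\cite[II.3]{Kollar}. By the choice of $d$, there are free maps of $h$-degree $d$ and $c_1(\Sigma)$-degree $k$, and their images cover a dense open set. Choose $x\in\Omega$ on such a curve.

We claim that the locus of maps with at least one bubble has image of dimension less than $k$ in $V$. Stratify this locus by the class $\beta_0$ of $f_0$, the degrees of the trees, and the number $n$ of attaching points with $f_0(b_i)\in\Omega$. The map $f_0$ is free or constant, so it varies in a space of dimension $c_1(\Sigma)\cdot\beta_0$. For fixed $f_0$, the set $f_0^{-1}(\Sigma\setminus\Omega)$ is finite. So the image of the stratum has dimension at most
\[
c_1(\Sigma)\cdot\beta_0+n .
\]
If $n=0$, this is at most $k(d-1)<k$, because $h\cdot\beta_0<d$. Suppose that $n\geq1$. Each of the $n$ trees has a nonconstant component through $f_0(b_i)$. This component is free, so its $c_1(\Sigma)$-degree is at least $2$. The comb formed by $f_0$ and these components smooths to a free map~\cite[II.7]{Kollar}, of $h$-degree at most $d$. Hence $c_1(\Sigma)\cdot\beta_0+2n\leq k$, and the claim follows.

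The locus of maps without bubbles consists of free maps. If it is nonempty, it is smooth and unobstructed of dimension $c_1(\Sigma)\cdot\beta\leq k$, and $\varphi$ is injective on it. Thus $\dim\varphi(\Gamma_\beta)<k$, and the term of $\beta$ in~\eqref{eq:gvol} vanishes, unless this locus is nonempty and $c_1(\Sigma)\cdot\beta=k$. In that case the pushed-forward class is $\eta_0$ times the sum of the $k$-dimensional components of $\varphi(\Gamma_\beta)$. By the choice of $x$, this happens for at least one $\beta$.

Combining \eqref{eq:vol}, \eqref{eq:eta} and $d\leq d_0k$, we conclude that
\[
g_{d,k}\geq C_0^{-d}(md)^{-k}\geq(c/k)^k,\qquad c=\bigl(C_0^{d_0}md_0\bigr)^{-1}.
\]
This proves the proposition.\qed

\begin{thebibliography}{99}

\bibitem{BMO} A.~Braverman, D.~Maulik and A.~Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. \textbf{227} (2011).

\bibitem{Givental} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), no.~13.

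\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

\bibitem{GYY} W.~Gu, S.~Yu and T.~Y.~Yu, \emph{Quantum cohomology of variations of GIT wall crossings}, preprint, 2025.

\bibitem{GS} \'A.~Gyenge and Sz.~Szab\'o, \emph{Blow-ups and the quantum spectrum of surfaces}, arXiv:2210.08939.

\bibitem{HM} C.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem{HRV} T.~Hausel and F.~Rodriguez Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015).

\bibitem{Iritani} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. \textbf{21} (2017); arXiv:1411.6840.

\bibitem{IritaniBl} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

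\bibitem{LLW} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang, \emph{Quantum flips I: local model}, Proc. Sympos. Pure Math. \textbf{103} (2021).

\bibitem{LR} T.-J.~Li and Y.~Ruan, \emph{Symplectic birational geometry}, arXiv:0906.3265.

\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem{McDuff} D.~McDuff, \emph{Hamiltonian $S^1$-manifolds are uniruled}, Duke Math. J. \textbf{146} (2009).

\bibitem{Ritter} A.~Ritter, \emph{Circle actions, quantum cohomology, and the Fukaya category of Fano toric varieties}, Geom. Topol. \textbf{20} (2016).

\bibitem{Ruan} Y.~Ruan, \emph{Symplectic topology and extremal rays}, Geom. Funct. Anal. \textbf{3} (1993).

\bibitem{Seidel} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem{SS} Y.~Shen and M.~Shoemaker, \emph{Quantum spectrum and Gamma structure for standard flips}, preprint, 2025.

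\bibitem{Siebert} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Vieweg, 2004.

\bibitem{Teleman} C.~Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the ICM, Seoul, 2014.

\bibitem{Wu} J.~Wu, \emph{Point descendants and symplectic deformations}, arXiv:2612.42605.

\end{thebibliography}

\end{document}
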